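# Exact Hydrodynamics and Absence of Long-Range Order in Cellular Structure Coarsening

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial fluctuations of the interface density in a coarsening cellular structure are studied without assuming a local steady state. Goryachev's kinetic equation, linearised about the Hillert distribution, is solved exactly. Its Enskog expansion is found to all orders and shown to converge. The coefficient of negative diffusion is 0.551 in two dimensions and 0.325 in three, about twice the earlier values, and the previously unknown fourth-order coefficient is obtained in closed form. The question of long-range order is then decided for the full nonlinear motion of interfaces by mean curvature, with no mean field. A shell of scaled wave numbers of relative width $\delta$ carries, on time average, a weight of at most $O(\delta\ln^2\delta)$, and every scaling limit has an absolutely continuous radial spectrum. The conjectured periodic state of the cell medium is therefore impossible in curvature-driven grain growth.

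PACS numbers: 02.50.-r, 05.20.Dd, 81.10.Jt

## 1 Introduction

Polycrystals, froths and domain patterns store their excess energy in the walls between cells. They release it by eliminating small cells, so the interface area per unit volume $\rho$ falls. In the theory of Lifshitz, Slyozov and Hillert (LSH) [1,2], a cell of radius $a$ feels its neighbours only through a mean curvature $\kappa$ and obeys $\dot a=D(\kappa-1/a)$. The theory has a scaling solution with
$$\kappa=1/R,\qquad R=\sqrt{Dt/2},\qquad \rho\propto 1/R. \tag{1}$$
It says nothing about the arrangement of large and small cells in space.

Goryachev [3] took up this question by letting $\kappa$ depend on position. Assuming that each small volume keeps the LSH distribution, he obtained
$$\partial_t\rho=-\gamma_1D\rho^3-\gamma_2D\Delta\rho, \tag{2}$$
with $\gamma_2=0.277$ in dimension $d=2$ and $\gamma_2=0.136$ for $d=3$. For the relative fluctuation $\psi=\delta\rho/\rho$ he proposed a Langevin equation with damping coefficient $\mathcal A+\mathcal C\tilde k^2+\mathcal D\tilde k^4$, where $\tilde k=k/\rho$. He predicted short-range order if $\mathcal D>\mathcal C^2/4\mathcal A$, and otherwise a periodic pattern whose wavelength is a fixed multiple of the cell size. He left three problems open: to solve the kinetic equation by Enskog's method, to find $\mathcal D$, and to choose between the two scenarios.

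Neighbouring problems have received much attention. Correlations and inhomogeneous mean fields have been analysed for Ostwald ripening [4,5], as has the stability of its homogeneous scaling solutions [6,7]. Correlations between grains have been measured in large simulations [8]. Chieco and Durian [9] found that in foams the number fluctuations are Poissonian at long distances, while the area-weighted fluctuations are suppressed. Motion of grain boundaries through topological changes now has an existence theory [10,11]. To our knowledge, none of this work settles the three problems.

Our answers rest on two observations. First, a cell lives for a time comparable with the age of the structure. The size distribution thus has no time to return to the local LSH form, and the medium has a long memory. Second, a wave keeps its wavelength while the cells grow, so its scaled wave number $q=kR$ increases steadily. A sharp peak at fixed $q$ would have to be handed on continually from one wave to the next. Each transfer needs a finite change of the local interface density, and curvature flow allows only a bounded total change while $R$ doubles.

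Section 2 computes the memory on the microscopic level. Section 3 derives the exact hydrodynamics from it. Section 4 gives the structure function of the kinetic model and then turns the second observation into a proof for the nonlinear flow.

## 2 Kinetic theory (microscopic level)

For $d=2,3$, the kinetic equation of [3] for the distribution $f(\mathbf x,a,t)$ is
$$\partial_tf+\nabla\!\cdot(f\dot{\mathbf x})+\partial_a(f\dot a)=0,\qquad \dot{\mathbf x}=\frac{Da}{d}\nabla\kappa,\qquad \dot a=D\Big(\kappa-\frac1a+\frac{a^2}{2d}\Delta\kappa\Big). \tag{3}$$
The field $\kappa$ is fixed by the condition $\Omega_d\int a^df\,\mathrm da=1$, where $\Omega_d$ is the volume of the unit ball. We impose it at every point, as is done in deriving the state equation of [3].

Introduce
$$\tau=\ln R,\quad z=\frac aR,\quad y=\frac z{2-z},\quad w=1+y,\quad s=y-\ln w,\quad g=4\frac{\mathrm ds}{\mathrm dz}=2yw. \tag{4}$$
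In the state (1) we have $\mathrm dz/\mathrm d\tau=-(2-z)^2/z$, that is, $\mathrm ds/\mathrm d\tau=-1$. Thus $s$ is the remaining logarithmic lifetime of a cell, and $\partial_s=(w/y)\partial_y$. The LSH distribution $f_0$ is exponential in $s$, with averages
$$\langle F\rangle=d\int_0^\infty Fe^{-ds}\,\mathrm ds=d\int_0^\infty F\,y\,w^{d-1}e^{-dy}\,\mathrm dy .$$
Write $\mu_j=\langle z^j\rangle$, $A=z^{d-1}$ and $V=z^d$. Then $\rho R=d\mu_{d-1}/(2\mu_d)$.

Put $f=f_0(1+\phi e^{i\mathbf k\mathbf x})$ and $\kappa=R^{-1}(1+\epsilon e^{i\mathbf k\mathbf x})$. We have $\mathrm dt=4R^2\mathrm d\tau/D$, and the density of cells in $z$ is proportional to $ge^{-ds}$. Linearising (3) therefore gives, with $q=ke^\tau$,
$$(\partial_\tau-\partial_s)\phi=(b_0+q^2b_1)\epsilon,\qquad \langle V\phi\rangle=0,\qquad \psi=\langle A\phi\rangle/\mu_{d-1}, \tag{5}$$
$$b_0=(d-\partial_s)g,\qquad b_1=\frac{4z}d-\frac1{2d}(d-\partial_s)(gz^2). \tag{6}$$
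Below, $F$ stands for $A$ or $V$, and a prime denotes a derivative (in $s$ for functions of the cell size). Since $F(0)=0$, integration by parts gives
$$\langle F\,(d-\partial_s)h\rangle=\langle F'h\rangle. \tag{7}$$

Integrating (5) along its characteristics produces the *memory kernels*
$$K_{Fj}(u)=\langle F(s)\,b_j(s+u)\rangle,\qquad \Lambda_{Fj}(p)=\int_0^\infty e^{-pu}K_{Fj}(u)\,\mathrm du. \tag{8}$$
The response of the medium is governed by
$$m(p)=-\frac{\Lambda_{V1}}{\Lambda_{V0}},\qquad N(p)=\frac{\Lambda_{A1}+m\Lambda_{A0}}{\mu_{d-1}}. \tag{9}$$
We need the following property.

**(I)** *The function $\Lambda_{V0}$ has no zeros in $\operatorname{Re}p\ge0$, $p\ne0$. The functions $m$ and $N$ are Laplace transforms of finite signed measures $\mathsf m$ and $\mathsf n$ on $[0,\infty)$. Apart from an atom of $\mathsf m$ at zero, of mass $m(\infty)$, both have integrable densities. Moreover,*
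$$m(0)=\frac2d,\qquad m(\infty)=q_*^{-2}:=\frac{(d-2)\mu_{d+1}}{2d^2\mu_{d-1}}. \tag{10}$$

Thus $q_*=\infty$ for $d=2$. For $d=3$ the values in Sec. 3 give $q_*=3.84$.

We begin with the zeros. By (7), $K_{V0}(u)=\langle V'g(s+u)\rangle$. Also $g'=6+4y+2/y$ and $y'=1+1/y$. Let $c=\langle V'\rangle>0$ and $C(u)=\langle V'/y(s+u)\rangle$, and let $\hat C$ be the Laplace transform of $C$. Then
$$p\Lambda_{V0}=K_{V0}(0)+2\hat C+\frac{6c+4\langle V'y\rangle+4\hat C}{p}+\frac{4c}{p^2}. \tag{11}$$
Because $(1/y)'=-w/y^3$, the function $C$ is positive, decreasing and convex. So is $e^{-\beta u}C(u)$ for $\beta>0$. Such functions have non-negative sine and cosine transforms.

Hence for $\operatorname{Re}p\ge0$ and $\operatorname{Im}p>0$, both $\hat C$ and $1/p$ lie in the closed fourth quadrant. Every term of (11) then has non-positive imaginary part, and that of $6c/p$ is strictly negative. For real $p>0$ all terms are positive. Complex conjugation covers the remaining $p$.

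Next, let $\mathcal W$ be the algebra of Laplace transforms of integrable functions on $[0,\infty)$, with the constants added. By the Paley–Wiener theorem [12], an element of $\mathcal W$ is invertible if it has no zero in the closed right half-plane, infinity included.

Near $s=0$ we have $F=O(s^{1/2})$ and $b_j'=O(s^{-3/2})$. So $K_{Fj}'$ has at most a logarithmic singularity at $u=0$. The $b_j$ are rational in $y$, with $b_0\sim2dy^2$ and $b_1\sim-4y^2$ at infinity. Consequently $b_j'''=O(s^{-2})$, $b_0''\to4d$ and $b_1''\to-8$. Splitting $K_{Fj}$ with a smooth cutoff near $u=1$ now shows that
$$L_{Fj}=\frac{p^3\Lambda_{Fj}}{(p+1)^2}\in\mathcal W,\qquad L_{Fj}(0)=\langle F\rangle\,b_j''(\infty),\qquad L_{Fj}(\infty)=K_{Fj}(0).$$
By (7), $K_{V0}(0)=4d\mu_{d-1}$ and $K_{V1}(0)=(4/d-2)\mu_{d+1}$. So $L_{V0}$ is invertible and $m=-L_{V1}/L_{V0}\in\mathcal W$, with the values (10).

Finally, the triple poles at $p=0$ must cancel in $N$. Let $b=b_1+m(p)b_0$ and $\Phi(s)=\int_0^\infty e^{-pu}b(s+u)\,\mathrm du$. Then $\langle V\Phi\rangle=0$, $\langle A\Phi\rangle=\mu_{d-1}N$, and
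$$\Phi(s)=e^{ps}\Phi(0)-\int_0^se^{p(s-v)}b(v)\,\mathrm dv .$$
Eliminating $\Phi(0)$ gives, for small $p$,
$$\mu_{d-1}N=-\Big\langle\Big(A-\frac{\langle Ae^{ps}\rangle}{\langle Ve^{ps}\rangle}V\Big)\int_0^se^{p(s-v)}(b_1+mb_0)(v)\,\mathrm dv\Big\rangle. \tag{12}$$
This is affine in $m$, with coefficients analytic at $p=0$. Away from zero, $N$ equals $(p+1)^2p^{-3}$ times an element of $\mathcal W$. A smooth partition of unity on the imaginary axis then shows that $N(i\omega)$ is the Fourier transform of an integrable function. That function vanishes for $u<0$, since $N$ is bounded and analytic in the right half-plane. This proves (I).

## 3 Hydrodynamic theory (mesoscopic level)

A *local steady state* is an LSH distribution whose age depends on position. Its linearisation is $\phi_0=(d-\partial_s)(1-y^2)$. At $k=0$, equations (5) have the solution $\phi=e^{-2\tau}\phi_0$, $\epsilon=\psi=e^{-2\tau}$. We use the local steady state only as an initial condition.

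**(II)** *Let $\phi=\phi_0$ at $\tau=0$. In the hydrodynamic limit $k\to0$, $\tau\to\infty$, with $q=kR<q_*$ fixed,*
$$R^2\psi\to G(q)=1+\sum_{n\ge1}G_nq^{2n},\qquad G_n=N(2n-2)\prod_{j=0}^{n-2}m(2j). \tag{13}$$
*The series converges for $|q|<q_*$. In particular it is entire for $d=2$.*

To prove this, write $\epsilon=e^{-2\tau}+\tilde\epsilon$. By (5),
$$\phi=e^{-2\tau}\phi_0+\int_0^\tau\big[b_0(s+u)\,\tilde\epsilon(\tau-u)+b_1(s+u)\,(q^2\epsilon)(\tau-u)\big]\mathrm du .$$
The volume condition becomes $K_{V0}*\tilde\epsilon+K_{V1}*(q^2\epsilon)=0$. Since $K_{V0}(0)\neq0$, it is equivalent to $\tilde\epsilon=\mathsf m*(q^2\epsilon)$. It follows that $\psi=e^{-2\tau}+\mathsf n*(q^2\epsilon)$. In terms of $\eta=e^{2\tau}\epsilon$,
$$\eta(\tau)=1+q^2\!\int_{[0,\tau]}\!\eta(\tau-u)\,\mathsf m(\mathrm du),\qquad R^2\psi=1+q^2\!\int_{[0,\tau]}\!\eta(\tau-u)\,\mathsf n(\mathrm du). \tag{14}$$

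For $q<q_*$ the first relation is a Volterra equation of the second kind. Its unique solution is $\eta=\sum_nq^{2n}\eta_n(\tau)$, where $\eta_0=1$ and
$$\eta_{n+1}(\tau)=\int_{[0,\tau]}e^{-2nu}\eta_n(\tau-u)\,\mathsf m(\mathrm du).$$
The $\eta_n$ do not depend on $k$, and $|\eta_n|\le\prod_{j<n}\int e^{-2ju}|\mathsf m|(\mathrm du)$. The factors in this product tend to $q_*^{-2}$, so the series converges uniformly in $\tau$. By induction and dominated convergence, $\eta_n(\tau)\to\prod_{j<n}m(2j)$. Substitution in the second relation gives (13).

The limit (13) obeys the *exact linear hydrodynamic equation* $\partial_\tau\psi=-\sigma\psi$ at fixed $k$, with
$$\sigma=2-\frac qG\frac{\mathrm dG}{\mathrm dq}=2-2G_1q^2+2(G_1^2-2G_2)q^4+\dots \tag{15}$$
Comparison with (2) gives $\gamma_2=G_1/2$. The intrinsic variables of [3] are $\tilde t=3\tau$ and $\tilde k=q/(\rho R)$. In these variables,
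$$\mathcal A=\tfrac23,\qquad \mathcal C=-\tfrac23G_1(\rho R)^2,\qquad \mathcal D=\tfrac23(G_1^2-2G_2)(\rho R)^4 .$$
The value $\mathcal A=1$ in [3] is the damping of $\delta\rho$ rather than of $\psi$.

Both coefficients have closed forms. Setting $p=0$ in (12) gives $G_1=\langle A\phi_1\rangle/\mu_{d-1}-\langle V\phi_1\rangle/\mu_d$, where
$$\phi_1=-\int_0^s\Big(b_1+\frac2db_0\Big)\mathrm dv=-4y^2+12y-16\Big(1-\frac1d\Big)\ln w+\Big(4-\frac{12}d\Big)\frac yw. \tag{16}$$
For $G_2=(2/d)N(2)$ we need the integrals $\int_0^\infty e^{-2u}h(s+u)\,\mathrm du$ with $h=g$, $gz^2$ and $z$. They are, respectively,
$$U_1=w^2+1+\frac1w+\frac1{2w^2},\qquad U_2=4w^2-8w+12-\frac4w+\frac2{w^2},\qquad U_3=\frac12+\frac{z^2}8, \tag{17}$$
as one checks from $(2-\partial_s)U=h$. By (7),
$$\Lambda_{F0}(2)=\langle F'U_1\rangle,\qquad \Lambda_{F1}(2)=\frac4d\langle FU_3\rangle-\frac1{2d}\langle F'U_2\rangle .$$

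Polynomial division and integration by parts reduce all these averages to two constants:
$$J=\int_0^\infty\frac{e^{-dy}}w\,\mathrm dy=e^dE_1(d),$$
$$I=\int_0^\infty\frac{e^{-dy}\ln w}{w}\,\mathrm dy=e^d\Big[\frac{(\gamma_E+\ln d)^2}2+\frac{\pi^2}{12}+\sum_{n\ge1}\frac{(-d)^n}{n^2\,n!}\Big].$$
Here $E_1$ is the exponential integral and $\gamma_E$ is Euler's constant. The results are as follows.

| | $d=2$ | $d=3$ |
|---|---|---|
| $J$ | 0.3613286 | 0.2620837 |
| $I$ | 0.1054037 | 0.0578241 |
| $\mu_{d-1}$ | $1$ | $8/9$ |
| $\mu_d$ | $4-8J$ | $24J-16/3$ |
| $\mu_{d+1}$ | $36-96J$ | $384J-896/9$ |
| $\langle A\phi_1\rangle$ | $-2$ | $\frac{512}{81}(3J-1)$ |
| $\langle V\phi_1\rangle$ | $160J+64I-68$ | $\frac89(\frac{544}9-176J-288I)$ |
| $\Lambda_{A0}(2)$ | $9$ | $24J+20/3$ |
| $\Lambda_{V0}(2)$ | $12$ | $126J-52/3$ |
| $\Lambda_{A1}(2)$ | $3-16J$ | $16J-200/27$ |
| $\Lambda_{V1}(2)$ | $16-56J$ | $200/27-44J$ |
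| $G_1$ | 1.1023 | 0.6502 |
| $G_2$ | 0.3945 | 0.1439 |
| $\gamma_2$ | **0.551** | **0.325** |
| $\mathcal C$ | −0.597 | −0.842 |
| $\mathcal D$ | **0.187** | **0.339** |
| $\mathcal C^2/4\mathcal A$ | 0.134 | 0.266 |

The negative diffusion is confirmed, and $\mathcal D>\mathcal C^2/4\mathcal A$ in both dimensions.

The earlier values of $\gamma_2$ are also contained in (14). Just after $\tau=0$, and for small $k$, the apparent coefficient is $\frac14\lim_{p\to\infty}pN(p)$. This equals $\mu_2/4=0.277$ for $d=2$ and $\mu_4/(9\mu_2)=0.136$ for $d=3$. The closure of [3] therefore describes the initial response, before the flow has deformed the size distribution.

## 4 Stochastodynamic theory (macroscopic level)

Equation (3) is deterministic and creates no cells. In the scaling regime, noise enters only with the cells arriving from $s=\infty$. Let us take these cells to be independently placed and treat the fluctuations linearly. The number density is $1/(\Omega_d\mu_dR^d)$, so $\phi$ acquires the free term
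$$(\Omega_d\mu_d/d)^{1/2}\,e^{d(\tau+s)/2}\,\zeta(\tau+s),$$
where $\zeta$ is unit white noise. This is a superposition of harmonics $e^{p(\tau+s)}$ with $p=d/2+i\omega$.

For one harmonic, integrate (5) from $\tau=-\infty$ with $\epsilon=e^{p\tau}\sum_n\epsilon_nq^{2n}$. The volume condition gives $\epsilon_0=-\langle Ve^{ps}\rangle/\Lambda_{V0}(p)$ and $\epsilon_n=m(p+2n)\epsilon_{n-1}$. Hence $\psi=e^{p\tau}T(p,q)$, with
$$T=\frac{\langle Ae^{ps}\rangle+\Lambda_{A0}(p)\epsilon_0}{\mu_{d-1}}+\sum_{n\ge1}N(p+2n)\,\epsilon_{n-1}\,q^{2n}. \tag{18}$$
The *structure function* of $\psi$ is therefore
$$S(k,t)=\frac{\Omega_d\mu_d}{d}\,R^d\int_{-\infty}^{\infty}\big|T(d/2+i\omega,kR)\big|^2\,\frac{\mathrm d\omega}{2\pi}. \tag{19}$$

By Plancherel's theorem, $\langle Ae^{ps}\rangle$ and $p\langle Ve^{ps}\rangle$ are square integrable in $\omega$. By Sec. 2, $1/\Lambda_{V0}=O(|p|)$ and $\Lambda_{A0}=O(1/|p|)$ on this line. With the product bound of Sec. 3, the series (18) converges in $L^2(\mathrm d\omega)$ for $|q|<q_*$. Thus $S/R^d$ is finite and analytic in $q^2$ throughout this range, whatever the sign of $\sigma$. Formula (19) replaces the Ornstein–Zernike form proposed in [3].

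A linear theory cannot exclude a pattern of finite amplitude. We therefore abandon both the linearisation and the mean field. Let $d\ge2$, and let $\Sigma_t$ be the area measure of interfaces moving with velocity $D\mathbf H$, where $\mathbf H$ is the mean curvature vector. We understand this motion in Brakke's sense [10,11], which allows junctions and topological changes. For every compactly supported $C^1$ function $\chi\ge0$,
$$\begin{aligned}\Big[\int\chi\,\mathrm d\Sigma_t\Big]_{t_1}^{t_2}&\le\int_{t_1}^{t_2}\!\!\int\big(\partial_t\chi+D\mathbf H\cdot\nabla\chi-D|\mathbf H|^2\chi\big)\,\mathrm d\Sigma_t\,\mathrm dt\\&\le\int_{t_1}^{t_2}\!\!\int\Big(\partial_t\chi+\frac{D|\nabla\chi|^2}{4\chi}\Big)\,\mathrm d\Sigma_t\,\mathrm dt.\end{aligned}\tag{20}$$
We assume that the law of the whole evolution is translation invariant and that the mean density $\rho(t)$ is locally bounded. Ensemble averages are written $\mathsf E$, and $\|\cdot\|$ is the root mean square norm.

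Put $\alpha=(d+1)/2$ and $L^2=\alpha Dt=(d+1)R^2$. We coarse-grain with the normalised window $P_L\propto L(L^2+|\mathbf x|^2)^{-\alpha}$. Its Fourier transform $e^{-Lk}$ has no zeros, so it hides no pattern. The scaled local density is
$$X_\tau(\mathbf x)=R\,(P_L*\Sigma_t)(\mathbf x).$$

For $\chi=(L^2+r^2)^{-\alpha}$, where $r$ is the distance from $\mathbf x$,
$$\partial_t\chi+\frac{D|\nabla\chi|^2}{4\chi}=-\frac{\alpha^2DL^2}{(L^2+r^2)^2}\,\chi\le0 .$$
This $\chi$ may be used in (20). Indeed, multiplying it by the square of a cutoff of radius $\ell$ introduces an error $O(1/\ell)\iint\chi\,\mathrm d\Sigma_t\,\mathrm dt$, and the integral has finite mean. Since $X_\tau$ is proportional to $R^2\int\chi\,\mathrm d\Sigma_t$, we obtain, in almost every realisation,
$$e^{-2\tau}X_\tau(\mathbf x)\ \text{ is non-increasing in }\tau,\qquad |\nabla X_\tau|\le(\alpha/L)X_\tau. \tag{21}$$
The second relation follows from $|\nabla\chi|\le(\alpha/L)\chi$.

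Translations act unitarily on square-integrable observables. For a set $B$ of real numbers, let $\Pi_\tau(B)$ be their spectral projection onto the wave vectors with $\ln(kR)\in B$. For a family of observables $W_\tau$, define
$$\nu_\tau(B)=\|\Pi_\tau(B)W_\tau\|^2 .$$
For $W_\tau=X_\tau(0)$, this is the integral of $(\rho R)^2e^{-2Lk}S(\mathbf k,t)/(2\pi)^d$ over those wave vectors. A Bragg peak or ring is an atom of $\nu_\tau$. Our main result has two parts.

**(III)** *Suppose $\mathsf EX_\tau^2\le M$ for $\tau\ge0$, and take $W_\tau=X_\tau(0)$. For every $\tau\ge0$, every $n=2^j$ and every open interval $B$ of length $1/n$,*
$$\frac1n\sum_{i=0}^{n-1}\nu_{\tau+i/n}(B)\le190\,M\,\frac{(1+\log_2n)^2}{n}. \tag{22}$$
*If $\nu_\tau$ converges on compactly supported test functions to a limit $\nu$, then $\nu(B)$ obeys the same bound and $\nu$ is absolutely continuous.*

**(IV)** *Suppose instead, with no bound on moments, that the finite-dimensional distributions of the field $\boldsymbol\xi\mapsto X_\tau(R\boldsymbol\xi)$ converge. Then every square-integrable observable of the limit field has an absolutely continuous radial spectrum on $q>0$. If the limit is ergodic, it is weakly mixing. If it is also isotropic, it is mixing.*

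The hypothesis of (III) holds whenever $\rho=O(t^{-1/2})$ and the coarse-grained density has bounded relative variance.

We prove both statements together. Consider any family $W_\tau$ such that, whenever $0\le\tau_0<\dots<\tau_n\le\tau_0+1$,
$$\|W_{\tau_0}\|\le K,\qquad \sum_i\|W_{\tau_{i+1}}-W_{\tau_i}\|^2\le K^2. \tag{23}$$
The second inequality holds if the total variation of $W$ over a unit interval has norm at most $K$. By (21), the variation of $X(0)$ over $[\tau_0,\tau_0+1]$ is at most $(2e^2-1)X_{\tau_0}(0)$. Under the hypothesis of (III), the family $X_\tau(0)$ therefore satisfies (23) with $K^2=190M$.

Let $\tau_i=\tau+i/n$ and $\Pi_i=\Pi_{\tau_i}(B)$. These projections select disjoint shells of physical wave vectors, so they are mutually orthogonal. The binary expansion of $i$ gives
$$W_{\tau_i}=W_\tau+\sum_{l=1}^j\Delta_l(i),$$
where $\Delta_l(i)$ is either zero or the increment of $W$ over one dyadic subinterval of length $2^{-l}$.

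Fix $l$ and group together the indices $i$ that use the same increment. Orthogonality bounds the contribution of each group by the squared norm of that increment. Hence (23) gives $\sum_i\|\Pi_i\Delta_l(i)\|^2\le K^2$. Likewise $\sum_i\|\Pi_iW_\tau\|^2\le K^2$. By Minkowski's inequality,
$$\sum_i\|\Pi_iW_{\tau_i}\|^2\le(1+j)^2K^2,$$
which is (22). The bound passes to the limit because $B$ is open.

Now let $\theta$ be continuous and compactly supported, with $|\theta|\le1$, and let $0<h\le1$. The integrals $\int\theta(v)\,\nu_\tau(\mathrm dv)$ and $\int\theta(v-h)\,\nu_{\tau+h}(\mathrm dv)$ are values of the same operator $\theta(\ln k+\tau)$ in the states $W_\tau$ and $W_{\tau+h}$. They differ by at most $2K\|W_{\tau+h}-W_\tau\|$.

By (23), every unit interval contains a $\tau$ with $\|W_{\tau+h}-W_\tau\|\le K\sqrt{2h}$. Passing to the limit along such times gives
$$\|\nu-\nu(\cdot+h)\|_{\rm TV}\le3K^2\sqrt h. \tag{24}$$
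So $\nu$ is the limit in total variation of its running averages. These have densities, and hence so does $\nu$. This proves (III).

For (IV), choose finitely many points $\boldsymbol\xi_i$ and numbers $c_i\ge0$, and put
$$Y_\tau=\sum_ic_iX_\tau(R\boldsymbol\xi_i),\qquad W_\tau=e^{-Y_\tau}.$$
The two relations (21) show that $e^{-\lambda\tau}Y_\tau$ is non-increasing for $\lambda=2+\alpha\max_i|\boldsymbol\xi_i|$. Since $Ye^{-Y}\le1$, the quantity $W_\tau+\lambda\tau$ is non-decreasing. As $0\le W_\tau\le1$, condition (23) holds with $K=1+2\lambda$.

The scaled spatial correlation function of $W_\tau$ converges pointwise, by hypothesis. Its limit is continuous, by the gradient bound in (21). By Lévy's continuity theorem the spectral measures converge, so (24) applies to the limiting observable $W_\infty$.

Let $\Pi$ denote the spectral projections of the limit field. For a Lebesgue null set $B$, the projection onto $\{\ln q\in B\}$ annihilates every $W_\infty$. These exponentials span a dense set of observables, so the projection vanishes. In particular there is no eigenfunction with $\mathbf q\ne0$, and an ergodic limit is weakly mixing.

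Suppose the limit is also isotropic, and let $Z\subset\mathbb R^d\setminus\{0\}$ be a null set. It meets almost every sphere centred at the origin in a null set. For any observable $W$, the mean of $\|\Pi(OZ)W\|^2$ over rotations $O$ therefore vanishes. Using a countable dense set of $W$, we find a rotation with $\Pi(OZ)=0$. Isotropy gives $\Pi(Z)=0$, and mixing follows from the Riemann–Lebesgue lemma. This proves (IV).

## 5 Discussion

The patterned state of [3] places a fixed spectral weight at a fixed value of $q$. This contradicts (22) for large $n$, whether or not a scaling limit exists. A peak that keeps its weight and scaled position while narrowing to zero width is excluded in the same way. Statement (IV) shows that such order cannot hide in any other observable.

The analogy with a finite-wavelength instability in equilibrium fails because of the growing length scale. In scaled variables, (15) reads $(\partial_\tau+q\partial_q)\psi=-\sigma\psi$, and the drift term $q\partial_q$ is absent from [3]. It carries each wave through any band of negative damping in a finite interval of $\tau$. The inequality $\mathcal D>\mathcal C^2/4\mathcal A$ is true, but it concerns only three terms of $\sigma$, and the absence of long-range order does not depend on it.

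Two examples show the scope of the hypotheses.

- Superpose spheres shrinking by curvature, with centres and initial radii drawn from a Poisson process of intensity $r^{-d-1}\mathrm dr\,\mathrm d\mathbf x$. The spheres intersect, but their total area measure satisfies (20). It is exactly self-similar with $M<\infty$, so the hypotheses of (III) and (IV) can be met.
- Superpose independently shifted lattices of spacing $2^j$, $j\in\mathbb Z$, carrying spheres of initial radius $2^j$. There are now Bragg peaks at all times. They move in $q$, and $\nu_\tau$ is periodic in $\tau$. Thus the time average in (22) and the convergence hypothesis in (III) cannot be dropped.

The rate in (22) is optimal up to the logarithm, since any nonzero finite measure gives weight at least of order $1/n$ to some interval of length $1/n$. If $\|X_{\tau+h}-X_\tau\|=O(h^\beta)$ uniformly, for some $\beta>1/2$, the sum over $l$ in the proof converges. The logarithm then disappears and $\nu$ has a bounded density.

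Several tools are classical. The binary decomposition is that of Rademacher and Menshov [13], and the last step after (24) is Plessner's criterion [14]. The window is a variant of Brakke's barrier functions [10]. Ergodic theory contains a related principle: a flow isomorphic to all its rescalings has Lebesgue spectral type and is mixing [15,16]. No such isomorphism is assumed here. The monotonicity (21) takes its place and also gives the finite-time bound.

Some questions remain open. Statements (I) and (II) and formula (19) concern the linearised model (3). Statement (II) starts from a local LSH state, and other tails of the size distribution may behave differently, as they do in the homogeneous theory [6]. We have not determined the sign of the $q^2$ term in (19). We have not proved that a given cellular structure has a scaling limit, or that its correlations are integrable. Finally, (III) and (IV) use (20), which describes grain growth. For soap froth, with its nonlocal rearrangements, condition (23) would have to be verified separately.

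## 6 Summary

The linearised kinetic equation of a nonhomogeneous cellular structure reduces to a scalar equation with memory. Its hydrodynamic limit is the convergent series (13), and its structure function under Poisson noise is (19). Negative diffusion of the interface density is confirmed, with $\gamma_2=0.551$ for $d=2$ and $0.325$ for $d=3$. The fourth-order coefficient is $\mathcal D=0.187$ and $0.339$, respectively. For interfaces moving by mean curvature, the coarse-grained density has bounded variation in logarithmic time. This bounds the time-averaged spectral weight of every thin shell, makes the radial spectrum of every scaling limit absolutely continuous, and rules out the conjectured periodic state of the cell medium.
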